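# ROOT-$n$ CONFIDENCE INTERVALS AND MINIMAX RATES FOR THE ENTROPY OF A HEAVY-TAILED DISCRETE DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

Antos and Kontoyiannis [*Random Structures Algorithms* **19** (2001) 163–193] showed that the plug-in estimator of Shannon entropy converges only at rate $n^{-(1-1/q)}$ under Zipf's law with exponent $1<q<2$. The known normal limit theorems for entropy estimators leave out this range. Following an idea of Peng [*Ann. Statist.* **32** (2004) 1192–1214], we treat the common symbols nonparametrically and the rare ones by a fitted power tail. Assume that the number of probabilities exceeding $x$ has a finite power expansion, with unknown exponents and coefficients, and a remainder $O(x^{-\theta})$. We prove that the minimax rate is $n^{-1/2}+(n\log n)^{-(1-\theta)}$. Root-$n$ estimation is therefore possible exactly when $\theta\le 1/2$, however heavy the tail, and our estimator then gives efficient confidence intervals. For the class of Antos and Kontoyiannis the minimax rate is $(n\log n)^{-(1-1/q)}$ when the ranks of the symbols are unknown, and $n^{-(1-1/q)}\exp\{-\Theta(\sqrt{\log n})\}$ when the labels indicate them.

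**1. Introduction.** Let $X_1,\ldots,X_n$ be a random sample from a distribution $P=(p_j)$ on the positive integers, which serve only as labels. Write $p_{(1)}\ge p_{(2)}\ge\cdots$ for the ranked probabilities. A weak form of Zipf's law states that

$$
c_1j^{-q}\le p_{(j)}\le c_2j^{-q},\qquad j\ge1, \tag{1.1}
$$

where $q>1$ and $0<c_1<c_2$. Our aim is to estimate, and to find a confidence interval for, the entropy $H=H(P)=-\sum_jp_j\log p_j$. The range $1<q\le2$ is of particular interest, since it is the one used to model word frequencies.

Let $N_j$ be the number of occurrences of $j$. The usual estimator is $\bar H_n=-\sum_j(N_j/n)\log(N_j/n)$. Antos and Kontoyiannis (2001) proved that no estimator has a rate of convergence valid for all laws of finite entropy. They also proved that under (1.1) with $q<2$ the error of $\bar H_n$ has exact order $n^{-(1-1/q)}$. Normal limits on infinite alphabets were obtained for $\bar H_n$ by Zhang and Zhang (2012), and for bias-corrected estimators by Zhang (2013) and Chen, Grabchak, Stewart, Zhang and Zhang (2018). For Zipf's law these theorems need $q>2$.

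On large finite alphabets the plug-in estimator can be improved by a logarithmic factor in sample size; see Valiant and Valiant (2011), Jiao, Venkat, Han and Weissman (2015), Wu and Yang (2016) and, for comparisons at each distribution, Hao and Orlitsky (2020). A logarithmic gain cannot close the polynomial gap between $n^{-(1-1/q)}$ and $n^{-1/2}$. Estimators that extrapolate to the unseen symbols were proposed by Strong, Koberle, de Ruyter van Steveninck and Bialek (1998), Chao, Wang and Jost (2013) and, with a power-law prior, Archer, Park and Pillow (2014). Favaro and Naulet (2023) used a second-order tail condition to obtain nearly optimal rates for a different target, the number of unseen species. To our knowledge two questions have remained open. What is the best rate for $H$ under (1.1)? Under what tail conditions is root-$n$ inference possible when $q\le2$?

Peng (2001, 2004) met a similar obstacle for the mean of a law with infinite variance. He left the middle of the distribution unrestricted and computed the contribution of the tails from a fitted Pareto model. We use this division, though not his likelihood ratio, for $H=E\{-\log p_{X_1}\}$. The new difficulty is that the variables $-\log p_{X_i}$ are not observed, so there are no extreme order statistics to fit. We instead estimate the entropy that is visible at several resolutions of order $1/(n\log n)$, and fit the tail to the differences between these estimates.

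Section 2 describes the estimator and answers both questions. Section 3 contains examples and an application to mutual information. Section 4 gives the proofs.

**2. Methodology and main results.** As in Karlin (1967), we describe the tail by the counting function $\nu(x)=\nu_P(x)=\#\{j:p_j\ge x\}$. Fix an integer $r\ge0$ and constants $0<\varepsilon\le1/2$, $1/2\le\theta\le1-\varepsilon$ and $K\ge3$. Let $\mathcal P=\mathcal P(r,\varepsilon,\theta,K)$ be the set of all $P$ such that, for $0<x\le1$,

$$
\nu(x)\le Kx^{-(1-\varepsilon)} \tag{2.1}
$$

and

$$
\Big|\nu(x)-\sum_l x^{-\alpha_l}Q_l(\log x)\Big|\le Kx^{-\theta}. \tag{2.2}
$$

Here the exponents $\alpha_l$ and the polynomials $Q_l$ may depend on $P$. They are subject only to $\operatorname{Re}\alpha_l\le1-\varepsilon$ and $\sum_l(1+\deg Q_l)\le r$. In particular, the exponents need not be separated or real.

For $r=0$ the sum in (2.2) is empty, and this case covers (1.1). For $r=1$ the condition reads $\nu(x)=cx^{-\alpha}+O(x^{-\theta})$, which is a second-order condition of the kind familiar in extreme value theory. A remainder with $\theta<1/2$ is covered by taking $\theta=1/2$.

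First we construct the nonparametric part. With $J_2$ denoting the Bessel function, put

$$
\Lambda(u)=\sum_{i=0}^\infty\frac{2(-u)^i}{i!\,(i+2)!}=\frac{2J_2(2\sqrt u)}{u},\qquad
R(u)=\int_u^\infty\frac{\Lambda(v)}v\,dv,
$$

and $\kappa=\int_0^1\{1-\Lambda(v)\}v^{-1}dv-R(1)$. (The value of $\kappa$ is $2\gamma-3/2$, where $\gamma$ is Euler's constant.) For $k\ge1$ and $s>0$ define

$$
G_k(s)=\sum_{i=1}^{k-1}\binom{k-1}{i}\frac{2(-1)^{i-1}s^i}{i\,(i+2)!},
$$

$$
H_n(s)=\log(ns)+\kappa-\frac1n\sum_{j:N_j\ge1}N_jG_{N_j}(s). \tag{2.3}
$$

Lemma 2 shows that $H_n(s)$ estimates $H-B(ns)$, where

$$
B(m)=\sum_jp_jR(mp_j).
$$

The function $R(u)$ behaves like $\log(1/u)$ near zero and vanishes at infinity. Thus $B(m)$ is essentially the part of the entropy hidden in the symbols rarer than $1/m$. Bessel functions have been used before to enlarge the effective sample size, by Orlitsky, Suresh and Wu (2016) and Hao, Orlitsky, Suresh and Wu (2018). What we need from (2.3) is that a single kernel $R$ serves at every resolution.

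Next we recover the hidden part from the tail model. Put

$$
s_i=2^{i-2r}\Big(1+\frac\varepsilon8\log n\Big),\qquad Y_i=H_n(s_i),\qquad i=0,\ldots,2r.
$$

A term $cx^{-\alpha}$ in (2.2) contributes to $B(ns_i)$ a geometric sequence with ratio $2^{\alpha-1}$. We therefore fit a linear recurrence. Let $\mathcal A$ be the compact set of monic complex polynomials $A(z)=\sum_{i=0}^ra_iz^i$ whose roots all lie in $|z|\le2^{-\varepsilon}$. For real $h$ and $A\in\mathcal A$ put

$$
\Delta(h,A)=\max_{0\le l\le r}\Big|\sum_{i=0}^ra_i(Y_{l+i}-h)\Big|. \tag{2.4}
$$

Our estimator $\hat H_n$ is the first component of a measurable minimizer of (2.4). A minimizer exists because $|A(1)|$ is bounded away from zero on $\mathcal A$.

This is a constrained form of the transformation of Shanks (1955). For $r=0$ it gives $\hat H_n=Y_0$. For $r=1$, provided that $\hat z=(Y_2-Y_1)/(Y_1-Y_0)$ satisfies $|\hat z|\le2^{-\varepsilon}$, it gives Aitken's formula

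$$
\hat H_n=Y_2+\frac{\hat z}{1-\hat z}(Y_2-Y_1).
$$

The last term plays the role of the integrated Pareto tail in Peng (2004).

Write $\|Z\|=(EZ^2)^{1/2}$ and

$$
\xi_n=-\frac1n\sum_{i=1}^n\log p_{X_i}-H,\qquad \sigma^2=\operatorname{Var}(\log p_{X_1}).
$$

For a class $\mathcal C$ let $\mathcal R_n(\mathcal C)=\inf_U\sup_{P\in\mathcal C}\|U-H(P)\|$, where $U$ ranges over all estimators. We can now state the results.

THEOREM 1. (i) *There is a constant $C=C(r,\varepsilon,\theta,K)$ such that, for all $n\ge2$,*

$$
\sup_{P\in\mathcal P}\|\hat H_n-H-\xi_n\|\le C\{(n\log n)^{-(1-\theta)}+n^{-1/2-\varepsilon/8}\}. \tag{2.5}
$$

(ii) *Let $2\le r_n\to\infty$ with $r_n\log r_n=o(\log\log n)$, and compute $\hat H_n$ with $(r_n,1/r_n)$ in place of $(r,\varepsilon)$. This one estimator satisfies (2.5) on every class $\mathcal P$, with $C$ replaced by $(\log n)^{o(1)}$ as $n\to\infty$.*

THEOREM 2. (i) *Let $q>1$, and let $P_0$ be the zeta law $p_j=j^{-q}/\zeta(q)$. For $0<\theta\le1/q$ and $\delta>0$ put*

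$$
\mathcal N=\{P:|\nu_P(x)-\nu_{P_0}(x)|\le\delta x^{-\theta}\text{ for all }x>0\}.
$$

*Then $\liminf_{n\to\infty}(n\log n)^{1-\theta}\mathcal R_n(\mathcal N)>0$.*

(ii) *As $n\to\infty$,*

$$
\mathcal R_n(\mathcal P)\asymp n^{-1/2}+(n\log n)^{-(1-\theta)}.
$$

So the rate is set by the remainder in (2.2) alone. The unknown leading terms cost nothing in rate, and part (i) shows that knowing the leading term exactly would not help. Uniform root-$n$ estimation is impossible when $\theta>1/2$.

When $\theta=1/2$, the right side of (2.5) is $o(n^{-1/2})$ and we obtain a confidence interval. Put

$$
\hat\sigma_n^2=\sum_j\frac{N_j}{n}\log^2\frac{N_j}{n}-\bar H_n^2,\qquad
I_{1-\tau}=\Big[\hat H_n-\frac{z_{\tau/2}\hat\sigma_n}{\sqrt n},\ \hat H_n+\frac{z_{\tau/2}\hat\sigma_n}{\sqrt n}\Big],
$$

where $z_{\tau/2}$ is the upper $\tau/2$ point of the standard normal law.

COROLLARY 1. *Let $\theta=1/2$ and $\sigma_0>0$, and use either estimator of Theorem 1. Then, uniformly over the $P\in\mathcal P$ with $\sigma\ge\sigma_0$,*

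$$
\sqrt n(\hat H_n-H)/\hat\sigma_n\xrightarrow{d}N(0,1)\qquad\text{and}\qquad P(H\in I_{1-\tau})\to1-\tau.
$$

We return to (1.1). Let $\mathcal Z$ be the class that it defines. Let $\mathcal Z^\circ$ be the subclass in which the same inequalities hold for $p_j$ itself, so that a label reveals the probability of its symbol up to a constant factor. An estimator that ignores the labels, such as $\bar H_n$ or $\hat H_n$, has the same maximal risk on both classes.

THEOREM 3. *Let $1<q<2$ and $0<c_1<1/\zeta(q)<c_2$.*

(i) *We have $\mathcal R_n(\mathcal Z)\asymp(n\log n)^{-(1-1/q)}$, and $\hat H_n$ with $\varepsilon\le1-1/q$ attains this rate.*

(ii) *There are constants $0<c<C$ such that, for all large $n$,*

$$
e^{-C\sqrt{\log n}}\le n^{1-1/q}\,\mathcal R_n(\mathcal Z^\circ)\le e^{-c\sqrt{\log n}}.
$$

REMARK 1. The plug-in rate is thus not optimal on either class. For $q\ge2$, including the boundary value $q=2$, condition (1.1) alone puts $P$ in a class with $\theta=1/2$, and Corollary 1 applies.

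REMARK 2. The estimator in Corollary 1 is efficient. Consider the submodels $p_j(1+tg_j)$, where $g$ has mean zero and finite support. They remain in $\mathcal P$ if $K$ is enlarged. Their scores are dense among the mean-zero functions in $L^2(P)$, and the derivative of $H$ along them is $-\sum_jp_jg_j\log p_j$. Hence the efficient influence function is $-\log p_{X_1}-H$, which is that of $\hat H_n$ by (2.5) [see van der Vaart (1998), Section 25.3].

REMARK 3. We have not determined the best constant in the exponent in Theorem 3(ii). The constants in the definition of $s_i$ were chosen to keep the proofs short, and we make no claim about finite-sample performance.

**3. Examples and an application.**

3.1. *Examples.* Suppose that, for some $q>1$ and $0<\beta\le1$,

$$
p_{(j)}=cj^{-q}\{1+O(j^{-\beta})\}. \tag{3.1}
$$

Inversion gives $\nu(x)=(c/x)^{1/q}+O(x^{-(1-\beta)/q})$. So (2.1) and (2.2) hold with $r=1$, $\theta=\max\{1/2,(1-\beta)/q\}$ and any $\varepsilon\le\min(1/2,1-1/q)$. Corollary 1 applies when

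$$
\beta\ge1-q/2,
$$

and Theorem 2(i) shows that this bound on $\beta$ cannot be lowered. The zeta, Zipf–Mandelbrot and Yule–Simon laws have $\beta=1$. They are covered for every $q>1$, and so is any law whose ranked probabilities differ from theirs by factors $1+O(j^{-1/2})$.

Next consider the Pitman–Yor process with discount $\alpha\in(0,1)$. When the concentration parameter is zero, $p_{(j)}$ is proportional to $\Gamma_j^{-1/\alpha}$, where the $\Gamma_j$ are the points of a unit Poisson process. For other concentration parameters the law of the ranked sequence is absolutely continuous with respect to this one [see Pitman and Yor (1997)]. By the law of the iterated logarithm, (3.1) holds almost surely with $q=1/\alpha$ and every $\beta<1/2$. Since $1-q/2<1/2$, Corollary 1 applies to almost every realization.

Larger values of $r$ handle slowly decaying corrections. Let

$$
p_{(j)}=cj^{-q}\{1+bj^{-\beta}+O(j^{-1/2})\}
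$$

with $\beta>0$ arbitrarily small. Inversion expresses $\nu(x)$ as a finite combination of the powers $x^{-(1-l\beta)/q}$, $l=0,1,\ldots$, plus $O(x^{-1/2})$. Corollary 1 again applies. The estimator of Theorem 1(ii) covers all these examples without any knowledge of their parameters.

3.2. *An application to mutual information.* Let $(X_i,X_i')$ be i.i.d. pairs with joint law $p(x,x')$ and marginals $p_1$ and $p_2$. Assume that each of the three laws lies in some class $\mathcal P$ with $\theta=1/2$. The mutual information $M$ is the sum of the marginal entropies minus the joint entropy. Let $\hat M_n$ be the same combination of our estimators. Three applications of Theorem 1 give

$$
\hat M_n=\frac1n\sum_{i=1}^n\log\frac{p(X_i,X_i')}{p_1(X_i)p_2(X_i')}+o_p(n^{-1/2}).
$$

Hence $\sqrt n(\hat M_n-M)$ has a centered normal limit whose variance is that of one summand.

Joint laws are a natural source of the logarithmic terms in (2.2). For two independent zeta variables with exponent $q$, Dirichlet's divisor formula gives $\nu(x)=y\log y+(2\gamma-1)y+O(\sqrt y)$ with $y=\{\zeta(q)^2x\}^{-1/q}$. This is (2.2) with $r=2$ and $\theta=1/2$.

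**4. Proofs.** The letters $c$ and $C$ denote positive constants that may change from line to line. We use the Efron–Stein inequality in the form

$$
\operatorname{Var}(Z)\le\sum_{i=1}^nE(Z-Z_i)^2, \tag{4.1}
$$

where $Z$ is a square integrable function of the sample and $Z_i$ is any such function that does not depend on $X_i$ [see Boucheron, Lugosi and Massart (2013), Theorem 3.1]. From (2.1),

$$
\sum_{j:p_j<x}p_j\le\int_0^x\nu(t)\,dt\le\frac K\varepsilon x^\varepsilon,\qquad
\sum_jp_j^{1-\varepsilon/2}\le\int_0^1t^{-\varepsilon/2}\nu(t)\,dt\le\frac{2K}\varepsilon. \tag{4.2}
$$

In particular, each moment of $\log p_{X_1}$ is bounded uniformly over $\mathcal P$. Theorem 1 rests on four lemmas.

LEMMA 1. *There is an absolute constant $C$ such that, for all $k\ge1$ and $s>0$,*

$$
|G_k(s)-\log(ks)-\kappa-R(ks)|\le Ce^s/k.
$$

*Moreover, $\psi(u)=uR(u)$ is bounded, $\psi(0+)=0$, and $\int_0^\infty u^{-t}|\psi'(u)|\,du<\infty$ for $0\le t<1$.*

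PROOF. Termwise differentiation gives $\Lambda^{(l)}(u)=2(-1)^lu^{-1-l/2}J_{2+l}(2\sqrt u)$. Since $J_a(y)=O(y^{-1/2})$ as $y\to\infty$,

$$
|\Lambda^{(l)}(u)|\le C(1+u)^{-5/4-l/2},\qquad l=0,1,2. \tag{4.3}
$$

By the definition of $\kappa$,

$$
\int_0^u\frac{1-\Lambda(v)}v\,dv=\log u+\kappa+R(u). \tag{4.4}
$$

Hence $R(u)=\log(1/u)+O(1)$ near zero, while $R(u)=O(u^{-5/4})$ at infinity. As $\psi'=R-\Lambda$, the claims about $\psi$ follow.

Put

$$
\ell_k(x)=\sum_{i=0}^{k-1}\binom{k-1}i\frac{2(-x)^i}{(i+2)!}={}_1F_1(1-k;3;x),
$$

so that $G_k(s)=\int_0^s\{1-\ell_k(x)\}x^{-1}dx$. Let $kV$ have the gamma distribution with shape $k+2$ and unit scale. Kummer's identity ${}_1F_1(a;b;x)=e^x\,{}_1F_1(b-a;b;-x)$, followed by termwise integration, gives

$$
\ell_k(x)=e^x\,{}_1F_1(k+2;3;-x)=e^xE\Lambda(kxV).
$$

We have $E(V-1)=2/k$ and

$$
E\{(V-1)^2\max(1,V^{-9/4})\}\le C/k.
$$

Indeed, this expectation is finite for $k=1,2$. For $k\ge3$ the bound follows from the Cauchy–Schwarz inequality, because $E(V-1)^4\le C/k^2$ and $EV^{-9/2}\le C$.

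Put $u=kx$. For $v$ between $1$ and $V$ we have $1+uv\ge(1+u)\min(1,V)$. Taylor's formula and (4.3) therefore give

$$
|E\Lambda(uV)-\Lambda(u)|\le\frac Ck\{u(1+u)^{-7/4}+u^2(1+u)^{-9/4}\}\le Cx(1+kx)^{-5/4}.
$$

Using also $e^x-1\le xe^x$, we obtain

$$
|\ell_k(x)-\Lambda(kx)|\le Cxe^x(1+kx)^{-5/4}.
$$

Divide by $x$, integrate over $(0,s)$ and apply (4.4). $\square$

LEMMA 2. *Suppose (2.1) holds. There is a constant $C=C(\varepsilon,K)$ such that, for $n\ge2$ and $0<s\le1+(\varepsilon/8)\log n$,*

$$
\|H_n(s)-H-\xi_n+B(ns)\|\le C(1+s^{-1})n^{-1/2-\varepsilon/8}.
$$

PROOF. We first compute the mean. Let $N_j'$ be binomial with parameters $n-1$ and $p_j$. Since $E\binom{N_j'}i=\binom{n-1}ip_j^i$,

$$
E\{N_jG_{N_j}(s)\}=np_jEG_{1+N_j'}(s)=np_jG_n(sp_j).
$$

Lemma 1, with $(n,sp_j)$ in place of $(k,s)$, now yields

$$
EH_n(s)=H-B(ns)+O(e^s/n). \tag{4.5}
$$

We turn to the variance. Put $b(0)=0$ and $b(k)=k\{\log(ks)+\kappa-G_k(s)\}$ for $k\ge1$. By Lemma 1, $b(k)=-\psi(ks)/s+O(e^s)$, so that

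$$
\bar b:=\sup_k|b(k)|\le C(1+s^{-1})n^{\varepsilon/8}.
$$

Rearranging (2.3) gives

$$
n\{H_n(s)-H-\xi_n\}=Z'+Z''-D, \tag{4.6}
$$

where

$$
Z'=\sum_{j:p_j\ge n^{-1/2}}b(N_j),\qquad Z''=\sum_{j:p_j<n^{-1/2}}b(N_j),\qquad D=\sum_jN_j\log\frac{N_j}{np_j}.
$$

By (2.1), $|Z'|\le K\bar b\,n^{(1-\varepsilon)/2}$. Deleting $X_i$ changes $Z''$ by at most $2\bar b$, and leaves it unchanged unless $p_{X_i}<n^{-1/2}$. So (4.1) and (4.2) give $\operatorname{Var}(Z'')\le C\bar b^2n^{1-\varepsilon/2}$.

For $D$ we use

$$
(k+1)\log(k+1)-k\log k=1+\log(k+1)-\eta_k,\qquad0\le\eta_k\le\frac1{k+1}.
$$

Apply (4.1) with $Z_i$ equal to one plus the value of $D$ when $X_i$ is removed from the counts. With $\lambda_j=np_j$, this gives

$$
\operatorname{Var}(D)\le2n\sum_jp_jf_j,\qquad f_j=E\log^2\frac{N_j'+1}{\lambda_j}+E\frac1{N_j'+1}.
$$

Now $E(N_j'+1)\le\lambda_j+1$, $E(N_j'+1)^{-1}\le1/\lambda_j$ and $\log^2y\le y+y^{-1}-2$. Hence $f_j\le2/\lambda_j$. When $\lambda_j<1$, the inequality $\log^2(1+k)\le k$ gives instead $f_j\le C\log^2(e/\lambda_j)$. In both cases $f_j\le C\lambda_j^{-\varepsilon/2}$, and (4.2) implies

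$$
\sum_jp_jf_j\le Cn^{-\varepsilon/2}. \tag{4.7}
$$

The standard deviation of (4.6) is thus at most $C(1+\bar b)n^{1/2-\varepsilon/4}$. Together with (4.5) and $E\xi_n=0$, this proves the lemma. $\square$

LEMMA 3. *For each $P\in\mathcal P$ there is an $A\in\mathcal A$ such that*

$$
\Big|\sum_{i=0}^ra_iB(2^im)\Big|\le Cm^{-(1-\theta)}\qquad\text{for all }m>0,
$$

*where $C=C(r,\theta,K)$.*

PROOF. We have $pR(mp)=\int_0^p\psi'(mx)\,dx$. Fubini's theorem, which is justified by (2.1) and Lemma 1, gives

$$
B(m)=\int_0^\infty\nu(x)\psi'(mx)\,dx.
$$

Define $(Tf)(x)=f(x/2)/2$. A change of variable shows that

$$
\sum_{i=0}^ra_iB(2^im)=\int_0^\infty\{A(T)\nu\}(x)\,\psi'(mx)\,dx. \tag{4.8}
$$

The operator $T-2^{\alpha-1}$ lowers the degree of $Q$ in $x^{-\alpha}Q(\log x)$. Let $A$ be the product of $\prod_l(z-2^{\alpha_l-1})^{1+\deg Q_l}$ and the power of $z$ that brings the degree to $r$. Then $A\in\mathcal A$, $\sum_i|a_i|\le2^r$, and $A(T)$ annihilates the sum in (2.2). Therefore

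$$
|\{A(T)\nu\}(x)|\le2^rKx^{-\theta}
$$

for $x\le1$. The same bound holds for $x>1$, since $\nu(y)\le1/y$ implies $(T^i\nu)(x)\le1/x$. Insert it in (4.8) and use Lemma 1. $\square$

LEMMA 4. *For all real $h,h'$ and all $A,A'\in\mathcal A$,*

$$
|h-h'|\le(8/\varepsilon^2)^r\{\Delta(h,A)+\Delta(h',A')\}.
$$

PROOF. Consider the identity

$$
A(1)A'(1)(h'-h)=\sum_{l=0}^ra_l'\sum_{i=0}^ra_i(Y_{l+i}-h)-\sum_{i=0}^ra_i\sum_{l=0}^ra_l'(Y_{l+i}-h').
$$

The right side has modulus at most $2^r\{\Delta(h,A)+\Delta(h',A')\}$. Both $|A(1)|$ and $|A'(1)|$ are at least $(1-2^{-\varepsilon})^r\ge(\varepsilon/2)^r$. $\square$

PROOF OF THEOREM 1. To treat both parts together, let $P\in\mathcal P(r,\varepsilon,\theta,K)$ and compute the estimator with $r'\ge r$ and $\varepsilon'\le\varepsilon$. Then $s_0\ge4^{-r'}\max\{1,(\varepsilon'/8)\log n\}$. By Lemma 2,

$$
Y_i=H+\xi_n-B(2^ins_0)+e_i,\qquad\|e_i\|\le C4^{r'}n^{-1/2-\varepsilon/8}.
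$$

Take $A$ from Lemma 3. The polynomial $A^*(z)=z^{r'-r}A(z)$ is admissible in (2.4), and

$$
\Delta(H+\xi_n,A^*)\le C(ns_0)^{-(1-\theta)}+2^r\sum_{i=0}^{2r'}|e_i|.
$$

Since $\hat H_n$ comes from a minimizer of $\Delta$, Lemma 4 gives

$$
|\hat H_n-H-\xi_n|\le2(8/\varepsilon'^2)^{r'}\Delta(H+\xi_n,A^*).
$$

Hence (2.5) holds with the constant $C(2r'+1)(32/\varepsilon'^2)^{r'}/\varepsilon'$, where $C$ depends only on the class. Taking $(r',\varepsilon')=(r,\varepsilon)$ proves (i). The choice $(r',\varepsilon')=(r_n,1/r_n)$ is allowed for all large $n$. It makes the constant $\exp\{O(r_n\log r_n)\}=(\log n)^{o(1)}$, which proves (ii). $\square$

PROOF OF COROLLARY 1. By Theorem 1, $\sqrt n\,\|\hat H_n-H-\xi_n\|\to0$ uniformly. By (4.2) and the Berry–Esseen theorem, $\sqrt n\,\xi_n/\sigma$ is uniformly asymptotically standard normal.

Let $\tilde\sigma_n$ be the empirical standard deviation of the $\log p_{X_i}$. Their fourth moments are bounded, so $\tilde\sigma_n-\sigma\to0$ in probability, uniformly. Since $\hat\sigma_n$ is the empirical standard deviation of the $\log(N_{X_i}/n)$, the triangle inequality and (4.7) give

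$$
E(\hat\sigma_n-\tilde\sigma_n)^2\le E\log^2\frac{N_{X_1}}{np_{X_1}}\le\sum_jp_jf_j\le Cn^{-\varepsilon/2}.
$$

Slutsky's theorem completes the proof. $\square$

PROOF OF THEOREM 2. We use the following part of Theorem 1 of Wu and Yang (2016). There is a constant $c_*\in(0,1)$ such that, for all large $k$, every estimator of $H(Q)$ from at most $c_*k/\log k$ observations has maximal mean squared error at least $c_*$ over the distributions $Q$ on $k$ symbols.

(i) We may assume $\delta\le1$. Put

$$
m=n\log n,\qquad k=\lfloor\delta m^\theta\rfloor,\qquad J=\lceil(8m/c_*)^{1/q}\rceil.
$$

Let $\mu$ be the mass that $P_0$ gives to the block $\{J+1,\ldots,J+k\}$. Since $k\le J$, we have $ck/m\le\mu\le c_*k/(8m)$. For a distribution $Q$ on the block, let $P_Q$ equal $\mu Q$ there and $P_0$ elsewhere.

Under both $P_0$ and $P_Q$, the contribution of the block to $\nu(x)$ lies between $0$ and

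$$
\min(k,\mu/x)\le k\min\{1,(mx)^{-1}\}\le k(mx)^{-\theta}\le\delta x^{-\theta}.
$$

So $P_Q\in\mathcal N$. Moreover, $H(P_Q)-\mu H(Q)$ does not depend on $Q$.

Put $n_*=\lfloor c_*k/\log k\rfloor$. For large $n$ we have $\log k\le2\log n$ and $n\mu\le n_*/2$. Let $\mathcal E$ be the event that at most $n_*$ observations fall in the block. Its probability does not depend on $Q$, and is at least $1/2$ by Markov's inequality.

A sample from $P_Q$ conditioned on $\mathcal E$ can be generated from $n_*$ observations of $Q$ and independent randomization. By Jensen's inequality, randomization does not reduce squared error. Hence every estimator $U$ satisfies

$$
\sup_QE\{U-H(P_Q)\}^2\ge c_*\mu^2/2\ge cm^{-2(1-\theta)}.
$$

(ii) The upper bound follows from Theorem 1 and $\|\xi_n\|\le Cn^{-1/2}$. For the lower bound take $q=1/\theta$ and $\delta=1$ in (i). Then $\nu_P(x)\le2x^{-\theta}$ on $\mathcal N$, so $\mathcal N\subset\mathcal P$. This gives the term $(n\log n)^{-(1-\theta)}$.

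For the other term, modify $P_0$ by moving mass $n^{-1/2}$ from symbol 2 to symbol 1. The new law has $\nu(x)\le3x^{-\theta}$, so it lies in $\mathcal P$. Its Kullback–Leibler divergence from $P_0$ is $O(1/n)$. Its entropy differs from $H(P_0)$ by at least $cn^{-1/2}$, because $p_1\ne p_2$. Le Cam's two-point bound gives $\mathcal R_n(\mathcal P)\ge cn^{-1/2}$. $\square$

PROOF OF THEOREM 3. Put $\alpha=1/q\in(1/2,1)$.

(i) On $\mathcal Z$ we have $\nu(x)\le(c_2/x)^\alpha$, so Theorem 1 applies with $\theta=\alpha$. For the lower bound take $\theta=\alpha$ in Theorem 2(i). Here $\nu_{P_0}(x)=\lfloor c_0x^{-\alpha}\rfloor$ with $c_0=\zeta(q)^{-\alpha}$. For $P\in\mathcal N$ and $\delta<c_0$,

$$
(c_0-\delta)x^{-\alpha}-1<\nu_P(x)\le(c_0+\delta)x^{-\alpha}.
$$

Since $p_{(j)}\ge x$ exactly when $\nu_P(x)\ge j$, it follows that $(c_0-\delta)^q\le j^qp_{(j)}\le(c_0+\delta)^q$. Thus $\mathcal N\subset\mathcal Z$ for small $\delta$.

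(ii) We use polynomial approximation and moment matching, as in Jiao, Venkat, Han and Weissman (2015) and Wu and Yang (2016), but on an interval that avoids the origin.

*Upper bound.* With $\phi(y)=-y\log y$,

$$
H=qE\log X_1+\sum_jj^{-q}\phi(j^qp_j).
$$

A sample mean estimates the first term with error $O(n^{-1/2})$. Put $L=\eta\sqrt{\log n}$, where $\eta>0$ is chosen below, and split the sum into three parts.

Where $nj^{-q}<e^{-L}$, estimate the summands by zero. The total error is at most $Cn^{\alpha-1}e^{-(1-\alpha)L}$.

Where $nj^{-q}>e^L$, replace $p_j$ by $\hat p_j=N_j/n$. There are at most $(ne^{-L})^\alpha$ such terms. The absolute bias of each is

$$
E\{\hat p_j\log(\hat p_j/p_j)\}\le E\hat p_j^2/p_j-p_j\le1/n.
$$

Deleting one observation changes their sum by $O(n^{-1}\log n)$. By (4.1) its variance is $O(n^{-1}\log^2n)$.

For the remaining $j$, let $\sum_{i=0}^d\pi_iy^i$ be the Taylor polynomial of $\phi$ at $c_2$. Its coefficients satisfy $|\pi_i|\le C^d$, and its error on $[c_1,c_2]$ is at most $C(1-c_1/c_2)^d$. Choose $d=\lceil C_1L\rceil$, with $C_1$ depending only on $c_1/c_2$, so that this error is at most $Ce^{-2L}$. Estimate the $j$th summand by

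$$
g_j(N_j)=j^{-q}\sum_{i=0}^d\pi_ij^{qi}\binom{N_j}i\Big/\binom ni.
$$

The total bias is at most $Ce^{-2L}(e^L/n)^{1-\alpha}\le Cn^{\alpha-1}e^{-L}$. For large $n$,

$$
|g_j(k)|\le n^{-1}\{Ce^L(1+k)\}^{d+1}.
$$

A binomial variable $N$ satisfies $EN^t\le EN\cdot E(1+N)^{t-1}$, and hence, by induction, $EN^t\le(EN+t)^t$ for integers $t\ge1$. Here $EN_j\le c_2e^L$. So (4.1) bounds the variance of $\sum_jg_j(N_j)$ by

$$
n\sum_jp_jE\{g_j(N_j'+1)-g_j(N_j')\}^2\le n^{-1}e^{CL^2}=n^{-1+C\eta^2}
$$

for large $n$, with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta^2<2\alpha-1$. The total error is then $O(n^{\alpha-1}e^{-(1-\alpha)L})$.

*Lower bound.* Let $d$ be the least even integer exceeding $2\sqrt{\log n}$, and put $J=\lceil(ne^d)^\alpha\rceil$. Start from the zeta law and pair each $j\in(J,2J]$ with $j+J$. The pair has mass $\mu_j\asymp J^{-q}$, of which symbol $j$ carries a fraction $w_j\in[1/2,4/5]$. Replace $w_j$ by $w_j+V_j$ with $V_j\in[0,\delta]$, keeping $\mu_j$ fixed. For a small fixed $\delta$, every law so obtained lies in $\mathcal Z^\circ$.

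Define two priors, indexed by $a=0,1$. Under prior $a$ the $V_j$ are i.i.d. and take the value $\delta i/d$ with probability $2^{1-d}\binom di$, for $0\le i\le d$ and $i\equiv a\pmod2$. The difference between the two expectations of a function of $V_j$ is $2^{1-d}$ times its $d$th finite difference with step $\delta/d$. In particular, the moments of order less than $d$ agree.

The binary entropy function has $d$th derivative

$$
-(d-2)!\{w^{1-d}+(1-w)^{1-d}\}\le-(d-2)!.
$$

Thus the gap $g$ between the two prior means of $H$ satisfies

$$
g\ge2^{1-d}(\delta/d)^d(d-2)!\sum_j\mu_j\ge J^{1-q}e^{-Cd}.
$$

Under either prior, $H$ has standard deviation $O(J^{1/2-q})=o(g)$.

The probability of a given sample is a product over the pairs of polynomials in $V_j$ of degree $N_j+N_{j+J}$, times a fixed factor. Hence the two mixtures give the same probability to each sample in which all pair totals are less than $d$. Under either mixture, the other samples have total probability at most

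$$
\sum_j(n\mu_j)^d\le J(2e^{-d})^d\to0.
$$

So the total variation distance between the mixtures tends to zero.

Given an estimator, test between the priors by comparing it with the midpoint of the two prior means. The two error probabilities of this test sum to at least $1-o(1)$. By Chebyshev's inequality, $H$ is within $g/4$ of its prior mean with probability $1-o(1)$. Under one of the priors, therefore, the estimation error is at least $g/4$ with probability at least $1/2-o(1)$. Hence $\mathcal R_n(\mathcal Z^\circ)\ge cg\ge n^{\alpha-1}e^{-C\sqrt{\log n}}$. $\square$
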